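\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={5.8in,8.8in},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathrm D}
\newcommand{\one}{\mathbf 1}
\newcommand{\sF}{\mathscr F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
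\newcommand{\cH}{\mathcal H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{On the diagonalization of Whittaker operators\\ with complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em Whittaker operators} $H_{\beta,m}$ are Schr\"odinger operators on the half-line with the potential $(m^2-\frac14)/x^2-\beta/x$. Derezi\'nski and Richard diagonalized them for real parameters by means of the {\em Hankel--Whittaker transformations}. They conjectured that these transformations are unbounded for non-real $\beta$, and left open the case of real $\beta$ and complex $m$. We prove the conjecture, find all parameters for which the transformations are bounded, and compute their norms for $\Re(m)\ge0$. For $\beta\neq0$ and $m\neq-\frac12$ we show that $H_{\beta,m}$ is similar to a normal operator if and only if $\beta$ is real and $\Re(m)\neq-\frac12$. For arbitrary complex parameters the diagonalization holds, locally in the energy, on a Sobolev space of variable order, and bound states and scattering states together span a dense subspace.
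\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the differential expression
\begin{equation*}
L_{\beta,m^2}:=-\partial_x^2+\Big(m^2-\frac14\Big)\frac1{x^2}-\frac\beta x
\end{equation*}
on $\R_+:=]0,\infty[$, where $\beta,m\in\C$ and $\Re(m)>-1$. Derezi\'nski and Richard \cite{DR2} attached to it a closed operator $H_{\beta,m}$ on $L^2(\R_+)$, the \emph{Whittaker operator}, by prescribing the behavior $x^{\frac12+m}\big(1-\frac{\beta}{1+2m}x\big)$ at zero. We assume throughout that $\beta\neq0$ and $m\neq-\frac12$. Nothing is lost in this way. The operators $H_{0,m}$ are similar to self-adjoint operators through the bounded Hankel transformation \cite{BDG,DR1}, and for $\beta\neq0$ the values $m=\pm\frac12$ give the same operator and the same transformations \eqref{defF}.

The spectrum of $H_{\beta,m}$ consists of $[0,\infty[$ and of the eigenvalues
\begin{equation}\label{eigenvalues}
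\lambda_N:=-\frac{\beta^2}{4(N+m+\frac12)^2},\qquad
N\in\cN:=\Big\{N\in\N\ \Big|\ \Re\Big(\frac{\beta}{N+m+\frac12}\Big)>0\Big\}.
\end{equation}
Let $\phi_m(x,z)$ be the solution of $L_{\beta,m^2}\phi=z\phi$ which equals $x^{\frac12+m}/\Gamma(1+2m)$ times an entire function with value $1$ at zero. The \emph{Hankel--Whittaker transformations} $\sF^\pm_{\beta,m}$ of \cite{DR2} are the integral operators with the kernels
\begin{equation}\label{defF}
\sF^\pm_{\beta,m}(x,k):=\frac1{\sqrt{2\pi}}\,\e^{\pm\i\frac\pi2m}\e^{\frac{\pi\beta}{4k}}\,
\Gamma\big(\tfrac12+m\pm\tfrac{\i\beta}{2k}\big)\,(2k)^{\frac12+m}\phi_m(x,k^2).
\end{equation}
The diagonalization theorem \cite[Thm.~3.16]{DR2} says that, \emph{for real $\beta$ and $m$}, they are isometries and satisfy
\begin{equation}\label{three}
\sF^{\mp\#}_{\beta,m}\sF^\pm_{\beta,m}=\one,\qquad
\sF^\pm_{\beta,m}\sF^{\mp\#}_{\beta,m}=\one_{\R_+}(H_{\beta,m}),\qquad
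\sF^\pm_{\beta,m}X^2=H_{\beta,m}\sF^\pm_{\beta,m}.
\end{equation}
Here $\#$ is the transposition and $X$ is the multiplication by the variable. In \cite[Sec.~3.9]{DR2} it is conjectured that $\sF^\pm_{\beta,m}$ is unbounded whenever $\beta$ is not real. Its boundedness for real $\beta$ and non-real $m$ is left there as an open question.

Our aim is to find what becomes of \eqref{three} in the whole range of parameters. The answer is as follows.

\begin{enumerate}
\item If $\beta$ is real and $\Re(m)\neq-\frac12$, then both $\sF^\pm_{\beta,m}$ are bounded and \eqref{three} holds, with $\one_{\R_+}(H_{\beta,m})$ equal to $\one$ minus the sum of all eigenprojections. This sum converges unconditionally, $H_{\beta,m}$ is similar to a normal operator, and modified M{\o}ller operators exist (Theorems \ref{thm_similar} and \ref{thm_wave}).
\item If $\beta$ is real and $\Re(m)=-\frac12$, then $\sF^\pm_{\beta,m}$ is bounded precisely when $\pm\beta\,\Im(m)>0$, and $H_{\beta,m}$ is not similar to a normal operator (Theorems \ref{thm_norm} and \ref{thm_similar}).
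\item If $\beta$ is not real, then both $\sF^\pm_{\beta,m}$ are unbounded, even on an arbitrarily short interval of momenta. Again, $H_{\beta,m}$ is not similar to a normal operator (Theorems \ref{thm_sobolev} and \ref{thm_similar}).
\item For all parameters, and for $f$ supported in a fixed compact subset of $\R_+$ free of poles of both kernels \eqref{defF}, the norm $\|\sF^\pm_{\beta,m}f\|$ is equivalent to a Sobolev norm of $f$. Its order at the point $k$ is $\frac{\Im(\beta)}{2k}$ for positive frequencies and $-\frac{\Im(\beta)}{2k}$ for negative frequencies (Theorem \ref{thm_sobolev}).
\item For all parameters, the wave packets $\sF^\pm_{\beta,m}f$ and the eigenfunctions span a dense subspace of $L^2(\R_+)$ (Theorem \ref{thm_complete}).
\end{enumerate}

For real $\beta$ and $\Re(m)\ge0$ we can even compute the norms:
\begin{equation}\label{norm}
\|\sF^\pm_{\beta,m}\|=\max\big\{1,\e^{\mp\vartheta\,\Im(m)}\big\},\qquad
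\vartheta:=\begin{cases}2\pi&\hbox{if }\beta>0,\\ \pi&\hbox{if }\beta<0.\end{cases}
\end{equation}
In the strip $-1<\Re(m)<0$ we determine them up to a factor which depends only on a bound for $|\Im(m)|$.

Let us comment on the literature. The analysis of \cite{DR2} was continued in \cite{DFNR}, where spectra and resolvents are found for all boundary conditions, and in \cite{DL}, where the resolvent is related to those of other solvable operators. Completeness relations for potentials with a Coulomb tail are discussed in \cite{MA,Mic}, and \cite{Mic} also reaches complex potentials by analytic continuation. To our knowledge, none of these works addresses the boundedness of \eqref{defF} for complex parameters, or the similarity of $H_{\beta,m}$ to a normal operator.

Several of our tools are classical. For real $\beta$ and $\Re(m)>0$ the imaginary part of $H_{\beta,m}$ has a fixed sign. Our use of this fact is in the spirit of the similarity criterion of Sz.-Nagy and Foias \cite[Chap.~IX]{SNF} and of Katsnelson's theorem on eigenvectors of dissipative operators \cite{Kat}, although neither result is needed. We reach $\Re(m)<0$ by the factorization method \cite{IH}. Sobolev spaces of variable order are studied in \cite{Unt}. Proofs of completeness by the Phragm\'en--Lindel\"of principle go back to Carleman and Keldysh, see \cite{GK}. Here this principle is applied at zero energy, where eigenvalues and spectral singularities may accumulate.

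The paper is organized as follows. Section \ref{sec_special} collects facts about solutions of the eigenvalue equation, including an estimate near zero energy. Section \ref{sec_main} contains the results. It treats arbitrary parameters first, then real $\beta$, and it ends with the questions that remain open.

\subsection{Complex inverse square potentials in $d$ dimensions}\label{sec_d}

Let $d\ge2$ and $\alpha\in\C$. Separation of variables turns the expression
\begin{equation*}
-\Delta+\frac{\alpha}{r^2}-\frac\beta r
\end{equation*}
on $\R^d$ into a direct sum, with multiplicities, of the expressions $L_{\beta,m_\ell^2}$. Here $\ell\in\N$ and $m_\ell^2=(\ell+\frac d2-1)^2+\alpha$. We choose $m_\ell$ with $\Re(m_\ell)\ge0$ and denote by $\mathbf H_{\beta,\alpha}$ the corresponding direct sum of the operators $H_{\beta,m_\ell}$. Our estimates are uniform as $\Re(m)\to\infty$. As a consequence, $\mathbf H_{\beta,\alpha}$ is similar to a normal operator for every real $\beta$ and every complex $\alpha$, see Corollary \ref{cor_d}.

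\subsection{Notation}

We write $\N=\{0,1,2,\dots\}$, $(u|v):=\int\bar uv$ and $\langle u|v\rangle:=\int uv$. The transposition refers to $\langle\cdot|\cdot\rangle$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. The usual Sobolev spaces on $\R$ are denoted by $\cH^r$, and $\hat f(\xi):=(2\pi)^{-1/2}\int\e^{-\i k\xi}f(k)\,\d k$. Powers are principal branches unless stated otherwise. We always use the abbreviations
\begin{equation*}
s:=m+\tfrac12,\qquad \sigma:=\Re(s),\qquad \mu:=\Im(m),\qquad \eta:=\frac{\beta}{2k}.
\end{equation*}
Thus $\sigma>-\frac12$ and $2s\notin-\N$. The index $\beta$, and sometimes $m$, will be dropped. Positive constants $c,C$ may change from line to line. A constant $C_M$ depends only on a number $M$ such that $|\mu|\le M$. Results of \cite{DR2} are numbered as in its arXiv version.

\section{Solutions of the Whittaker equation}\label{sec_special}

This section is auxiliary. The standard properties of confluent functions and Laguerre polynomials used in it can be found in \cite[Chap.~13 and 18]{NIST}.

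\subsection{The functions $\phi_m$ and $\Psi_m$}

In terms of Kummer's and Tricomi's functions, set
\begin{equation*}
\cI_{\nu,m}(\zeta):=\zeta^s\e^{-\frac\zeta2}\,\frac{{}_1F_1(s-\nu;2s;\zeta)}{\Gamma(2s)},\qquad
\cK_{\nu,m}(\zeta):=\zeta^s\e^{-\frac\zeta2}\,U(s-\nu,2s,\zeta).
\end{equation*}
As $\zeta\to\infty$ with $0\le\pm\arg(\zeta)\le\pi$ one has
\begin{equation}\label{asym}
\cK_{\nu,m}(\zeta)=\zeta^\nu\e^{-\frac\zeta2}[1],\qquad
\cI_{\nu,m}(\zeta)=\frac{\zeta^{-\nu}\e^{\frac\zeta2}}{\Gamma(s-\nu)}[1]
+\e^{\pm\i\pi(s-\nu)}\frac{\zeta^{\nu}\e^{-\frac\zeta2}}{\Gamma(s+\nu)}[1].
\end{equation}
Each $[1]$ stands for a function with a full asymptotic expansion in powers of $\zeta^{-1}$ and with leading term $1$. The coefficients are polynomials in $(\nu,m)$, and the expansions are uniform for $(\nu,m)$ in compact sets.

For $\kappa\neq0$ with $\Re(\kappa)\ge0$ we always write $z=-\kappa^2$ and $\nu=\frac{\beta}{2\kappa}$. Two solutions of $L_{\beta,m^2}u=zu$ are
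\begin{equation*}
\phi_m(x,z)=(2\kappa)^{-s}\,\cI_{\nu,m}(2\kappa x),\qquad
\Psi_m(x,\kappa):=(2\kappa)^{s-1}\Gamma(s-\nu)\,\cK_{\nu,m}(2\kappa x).
\end{equation*}
The function $x^{-s}\phi_m(x,z)$ is entire in $(x,z,\beta,m)$, and
\begin{equation}\label{zero}
\phi_m(x,z)=\frac{x^s}{\Gamma(2s)}\Big(1-\frac{\beta}{2s}x+O(x^2)\Big).
\end{equation}

\subsection{Positive energies}

We write \eqref{defF} as $\sF_m^\pm(x,k)=c_m^\pm(k)\phi_m(x,k^2)$ and set
\begin{equation*}
\Omega:=\{k\in\R_+\mid s+\i\eta\notin-\N\hbox{ and }s-\i\eta\notin-\N\}.
\end{equation*}
The set $\R_+\setminus\Omega$ can accumulate only at $0$. On $\Omega$ both $c_m^\pm$ are smooth and do not vanish, and
\begin{equation}\label{defg}
\sF^\pm_m(x,k)=g_m(k)^{\mp1}\sF^\mp_m(x,k),\qquad
g_m(k):=\frac{c_m^-(k)}{c_m^+(k)}=\e^{-\i\pi m}\frac{\Gamma(s-\i\eta)}{\Gamma(s+\i\eta)}.
\end{equation}

Let $k$ vary in a compact subset of $\R_+$ and let $r\in\N$. If $J$ is large enough, then \eqref{asym} gives for $x\ge1$
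\begin{equation}\label{expansion}
\phi_m(x,k^2)=\sum_\pm\sum_{j=0}^{J}\alpha_j^\pm(k)\,\e^{\pm\i kx}x^{\pm\i\eta-j}+\rho(x,k),
\qquad\partial_k^l\rho=O(x^{-r})\ \hbox{ for }l\le r,
\end{equation}
with $\alpha_j^\pm$ smooth on $\R_+$. The derivatives of $\rho$ are estimated by Cauchy's formula on discs of radius $c/x$ around $k$. All bounds are locally uniform in $(\beta,m)$. The normalization \eqref{defF} is such that
\begin{equation}\label{leading}
c_m^\pm(k)\,\alpha_0^\pm(k)=(2\pi)^{-\frac12}\e^{\mp\i\frac\pi4}(2k)^{\pm\i\eta},
\end{equation}
which does not depend on $m$.

\subsection{Eigenfunctions}

Let $N\in\cN$ and $n:=N+s$. For $\kappa=\frac{\beta}{2n}$ both $\cI_{n,m}(2\kappa x)$ and $\cK_{n,m}(2\kappa x)$ are multiples of
\begin{equation}\label{defpsi}
\psi_{N,m}(x):=\Big(\frac{\beta\,N!}{2n^2\,\Gamma(N+2s)}\Big)^{\frac12}y^s\e^{-\frac y2}L_N^{(2m)}(y),\qquad y:=\frac{\beta x}{n},
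\end{equation}
where $L_N^{(2m)}$ is the Laguerre polynomial. The classical formula
\begin{equation*}
\int_0^\infty y^{2m+1}\e^{-y}L_N^{(2m)}(y)^2\,\d y=\frac{2n\,\Gamma(N+2s)}{N!}
\end{equation*}
extends analytically to $\Re(m)>-1$. After a rotation of the contour it yields $\langle\psi_N|\psi_N\rangle=1$. By comparing the behavior at zero we also get
\begin{equation}\label{psiphi}
\psi_{N,m}=e_{N,m}\,\phi_m(\cdot,\lambda_N),\qquad
e_{N,m}^2=\frac{\beta\,\Gamma(N+2s)}{2n^2N!}\Big(\frac\beta n\Big)^{2s}.
\end{equation}

\subsection{Ladder relations}

Set
\begin{equation*}
b_m:=\frac{\beta}{2s},\qquad A_m:=\partial_x-\frac sx+b_m,\qquad A_m^\#:=-\partial_x-\frac sx+b_m .
\end{equation*}
As differential expressions, $A_m^\#A_m=L_{\beta,m^2}+b_m^2$ and $A_mA_m^\#=L_{\beta,(m+1)^2}+b_m^2$. Since $2s\notin-\N$, a solution of $L_{\beta,m^2}u=zu$ equal to $x^s$ times an entire function is determined by its leading coefficient. Hence
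\begin{equation}\label{ladderphi}
A_m^\#\phi_{m+1}=-\tfrac1{2s}\,\phi_m,\qquad A_m\phi_m=-2s(z+b_m^2)\,\phi_{m+1}.
\end{equation}
We have $c_{m+1}^\pm=-2s(b_m\mp\i k)c_m^\pm$. Therefore the kernels satisfy
\begin{equation}\label{ladderF}
A_m^\#\sF_{m+1}^\pm=(b_m\mp\i k)\sF_m^\pm,\quad
A_m\sF_m^\pm=(b_m\pm\i k)\sF_{m+1}^\pm,\quad
\frac{g_{m+1}}{g_m}=\frac{b_m+\i k}{b_m-\i k}.
\end{equation}
In the same way \eqref{psiphi} gives $A_m\psi_{0,m}=0$ and, for $N\ge1$,
\begin{equation}\label{ladderpsi}
A_m^\#\psi_{N-1,m+1}=\gamma_{N,m}\psi_{N,m},\quad
A_m\psi_{N,m}=\gamma_{N,m}\psi_{N-1,m+1},\quad
\gamma_{N,m}^2=b_m^2\frac{N(N+2s)}{(N+s)^2}.
\end{equation}

Let $\cE_m$ be the space of functions $u$ on $\R_+$ such that $x^{-s}u$ is entire and $u,u'$ decay at $+\infty$ faster than any power. Set also
\begin{equation*}
q_m:=\frac{|m+1|}{\Re(m+1)}\ge1.
\end{equation*}

\begin{lemma}\label{lem_hardy}
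For $v\in\cE_{m+1}$ one has $\|A_m^\#v\|\le4q_m\big(\|A_{m+1}v\|+|b_m|\,\|v\|\big)$.
\end{lemma}

\begin{proof}
Let $B:=\partial_x-\frac{s+1}{x}=A_{m+1}-b_{m+1}$. Since $|v|^2/x\to0$ at zero, an integration by parts gives $\Re(X^{-1}v|Bv)=-\Re(m+1)\|X^{-1}v\|^2$. Thus $\Re(m+1)\|X^{-1}v\|\le\|Bv\|$. It remains to note that $A_m^\#=b_m-B-\frac{2(m+1)}{x}$ and $|b_{m+1}|\le|b_m|$.
\end{proof}

\subsection{Large and small energies}

Fix $x_0>0$ and consider the Green's function
\begin{equation*}
G_\kappa(y):=\phi_m\big(\min\{x_0,y\},z\big)\,\Psi_m\big(\max\{x_0,y\},\kappa\big),\qquad y\in\R_+.
\end{equation*}
When $\kappa\to0$ the parameter $\nu$ tends to infinity, so that \eqref{asym} cannot be used. The next lemma provides a substitute.

\begin{lemma}\label{lem_green}
There exist $p\in\N$, independent of $x_0$, and a constant $C$ such that for $\Re(\kappa)>0$:
\begin{enumerate}
\item[(i)] $\|G_\kappa\|\le C|\kappa|^p\big(1+\Re(\kappa)^{-1}\big)^p$ if $|\kappa|$ is large enough,
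\item[(ii)] $\|G_\kappa\|\le\big|\e^{2\pi\i(s-\nu)}-1\big|^{-1}\,\Re(\kappa)^{-C/|\kappa|}$ if $|\kappa|\le\frac12$,
\item[(iii)] $\|G_\kappa\|=O(|\kappa|^{-p})$ as $\kappa\to0$ along at least two distinct rays.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $|\kappa|$ we have $|\nu|\le1$ and $\Gamma(s-\nu)$ is bounded. For $\Re(\zeta)\ge0$, \eqref{asym} then gives $|\cI_{\nu,m}(\zeta)|\le C|\zeta|^\sigma(1+|\zeta|)^2\e^{\Re(\zeta)/2}$, and also $|\cK_{\nu,m}(\zeta)|\le C|\zeta|\e^{-\Re(\zeta)/2}$ if $|\zeta|\ge1$. This proves (i).

Now let $|\kappa|\le\frac12$ and $\delta:=\Re(\kappa)^2$. Let $\cC$ be the polygonal contour which runs from $+\infty+\i$ through $\delta+\i$ and $\delta-\i$ to $+\infty-\i$. We claim that
\begin{equation}\label{laplace}
\Psi_m(x,\kappa)=\frac{x^s}{\e^{2\pi\i(s-\nu)}-1}\int_\cC\e^{-\tau x}(\tau-\kappa)^{s-1}(\tau+\kappa)^{s-1}\e^{S(\tau)}\,\d\tau,
\end{equation}
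where $S(\tau):=\nu\big(\ln(\tau+\kappa)-\ln(\tau-\kappa)\big)$ and $0<\arg(\tau-\kappa)<2\pi$. Indeed, regard $\kappa$ and $\nu$ as independent, with $\kappa>0$ and $\Re(s-\nu)>0$. In
\begin{equation*}
\Gamma(s-\nu)\,U(s-\nu,2s,2\kappa x)=\int_0^\infty\e^{-2\kappa xt}\,t^{s-\nu-1}(1+t)^{s+\nu-1}\,\d t
\end{equation*}
substitute $\tau=\kappa(1+2t)$, and replace $[\kappa,\infty[$ by a loop around it. This gives \eqref{laplace}, which extends to the remaining values by analytic continuation.

On $\cC$ we have $|\tau\pm\kappa|\ge\frac12\Re(\kappa)$. Hence for $x\ge x_0$ the integral in \eqref{laplace} is bounded by $C\,\Re(\kappa)^{-3}\e^{-\delta x}\sup_\cC|\e^S|$. Since $|\phi_m(y,z)|\le Cy^\sigma$ for $y\le x_0$, we obtain
\begin{equation}\label{Gbound}
\|G_\kappa\|\le C\,\Re(\kappa)^{-p}\,\frac{\sup_\cC|\e^S|}{|\e^{2\pi\i(s-\nu)}-1|}.
\end{equation}
The ratio $|\tau+\kappa|/|\tau-\kappa|$ and its inverse are at most $1+2/\Re(\kappa)$ on $\cC$. Thus $|S|\le C|\kappa|^{-1}\ln\big(1/\Re(\kappa)\big)$ there, and (ii) follows.

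For (iii), take any ray on which $\Im(\nu)\neq0$, $\Im(\beta\bar\kappa^2)\neq0$ and $\Im(\beta)\,\Im(\beta\bar\kappa^2)\ge0$. There are infinitely many such rays. Since $S'(\tau)=-\beta/(\tau^2-\kappa^2)$, the derivative
\begin{equation*}
\partial_\xi\,\Re\big(S(\i\xi)\big)=-\frac{\xi^2\,\Im(\beta)+\Im(\beta\bar\kappa^2)}{|\xi^2+\kappa^2|^2},\qquad\xi\in\R,
\end{equation*}
has a constant sign. The limits of $S$ at $+\i\infty$ and $-\i\infty$ are $0$ and $-2\pi\i\nu$. Hence $|\e^S|\le\max\{1,|\e^{-2\pi\i\nu}|\}$ on $\i\R$. Every point of $\cC$ is joined to $\i\R$ by a horizontal segment on which $\int|S'|\le C$. For the vertical part of $\cC$ this holds because the segment has length $\delta$ and $|S'|\le4|\beta|/\delta$ on it. For the horizontal parts it follows from $|\tau^2-\kappa^2|\ge\Re(\tau)^2+\frac34$. Finally, $|\Im(\nu)|\to\infty$ along the ray, so that $|\e^{2\pi\i(s-\nu)}-1|\ge c\max\{1,|\e^{-2\pi\i\nu}|\}$ for small $\kappa$. Thus the fraction in \eqref{Gbound} stays bounded.
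\end{proof}

\section{Diagonalization of the Whittaker operator}\label{sec_main}

\subsection{Preliminaries}

The minimal operator is the closure of $L_{\beta,m^2}$ on $\Cc(\R_+)$. The domain of $H=H_{\beta,m}$ consists of all $u\in L^2(\R_+)$ such that $L_{\beta,m^2}u\in L^2(\R_+)$ and such that, near zero, $u$ differs from a multiple of $x^s(1-\frac{\beta}{2s}x)$ by an element of the minimal domain. Besides \eqref{three} for real parameters, we use the following facts from \cite[Thm.~3.2, 3.5, 3.7 and Prop.~3.13]{DR2}.

One has $H^\#=H$. The eigenvalues of $H$ are exactly the numbers \eqref{eigenvalues}, with eigenfunctions $\psi_N$, and the rest of the spectrum is $[0,\infty[$. In particular $0$ is not an eigenvalue. Outside of the spectrum the resolvent $R(z):=(H-z)^{-1}$ is given by
\begin{equation}\label{resolvent}
\big(R(z)u\big)(x_0)=\langle G_\kappa|u\rangle,\qquad\Re(\kappa)>0 .
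\end{equation}
Its kernel has the jump
\begin{equation}\label{jump}
G_{-\i k}(y)-G_{\i k}(y)=\frac{\i\pi}{k}\,\sF^-(x_0,k)\,\sF^+(y,k),\qquad k\in\Omega .
\end{equation}

We first define $\sF^\pm f:=\int\sF^\pm(\cdot,k)f(k)\,\d k$ for $f\in\Cc(\Omega)$. This space is dense in $L^2(\R_+)$, and the boundedness of $\sF^\pm$ refers to this domain.

\begin{proposition}\label{prop_basic}
Let $f,h\in\Cc(\Omega)$ and $N,N'\in\cN$. Then $\sF^\pm f\in\cE_m\cap\Dom(H)$ and
\begin{gather}
H\sF^\pm f=\sF^\pm X^2f,\label{intertwine}\\
\langle\sF^\pm f|\sF^\mp h\rangle=\langle f|h\rangle,\qquad
\langle\psi_N|\sF^\pm f\rangle=0,\qquad\langle\psi_N|\psi_{N'}\rangle=\delta_{NN'}.\label{biorth}
\end{gather}
\end{proposition}

\begin{proof}
For $f\in\Cc(\R_+)$ set $\Phi f:=\int\phi_m(\cdot,k^2)f(k)\,\d k$. Insert \eqref{expansion} and integrate by parts in $k$. Each integration gains a factor $(1+\ln x)/x$, so that $\Phi f$ decays faster than any power. So does its derivative, by \eqref{ladderphi}. Thus $\Phi f\in\cE_m$, and clearly $L_{\beta,m^2}\Phi f=\Phi X^2f$. By \eqref{zero}, $\Phi f$ differs from a multiple of $x^s(1-\frac\beta{2s}x)$ by $x^{s+2}$ times an entire function. A cutoff at $x\sim\eps$ changes such a term by $O(\eps^{\sigma+1/2})$ in the graph norm, so near zero it lies in the minimal domain. Since $\sF^\pm f=\Phi(c^\pm f)$, this proves \eqref{intertwine}.

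The last two identities in \eqref{biorth} follow from $H^\#=H$. Indeed, the $\lambda_N$ are distinct, and $\sF^\pm f=(H-\lambda_N)\sF^\pm(X^2-\lambda_N)^{-1}f$. The first identity follows from
\begin{equation*}
\langle\Phi f|\Phi h\rangle=\int\frac{f(k)h(k)}{c^+(k)c^-(k)}\,\d k,\qquad f,h\in\Cc(\R_+).
\end{equation*}
For real parameters this is contained in \eqref{three}. Both sides are holomorphic on $\C\times\{\Re(m)>-1\}$, because the bounds on $\Phi f$ are locally uniform in $(\beta,m)$. Hence it holds in general.
\end{proof}

\subsection{Hankel--Whittaker transformation for arbitrary parameters}

Let $K\subset\Omega$ be compact. Choose a real function $a\in\Cc(\R)$ equal to $\frac{\Im(\beta)}{2k}$ near $K$, and an integer $r>\max|a|$. Set $w(\xi):=\xi+\sqrt{1+\xi^2}$, so that $w(\xi)\sim2\xi$ at $+\infty$ and $w(-\xi)=w(\xi)^{-1}$. The \emph{Sobolev norm of variable order} that we need is
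\begin{equation*}
\|f\|_a:=\|\Lambda f\|+\|f\|_{\cH^{-r}},\qquad
\widehat{\Lambda f}(\xi):=\frac1{\sqrt{2\pi}}\int\e^{-\i k\xi}\,w(\xi)^{a(k)}f(k)\,\d k .
\end{equation*}
By \eqref{intertwine}, the first part of the next theorem means that $H$, restricted to wave packets with momenta in $K$, is similar to $X^2$ acting in the norm $\|\cdot\|_a$. The second part proves the conjecture of \cite{DR2}.

\begin{theorem}\label{thm_sobolev}
\begin{enumerate}
\item[(i)] There exists $C$ such that for all smooth $f$ supported in $K$
\begin{equation*}
C^{-1}\|f\|_a\le\|\sF^\pm_{\beta,m}f\|\le C\|f\|_a .
\end{equation*}
\item[(ii)] Let $\Im(\beta)\neq0$ and $0\neq f\in\Cc(\Omega)$. Then $\|\sF^\pm_{\beta,m}\e^{\i TX}f\|$ tends to $\infty$ as $T\,\Im(\beta)\to+\infty$, and to $0$ as $T\,\Im(\beta)\to-\infty$. In particular, both $\sF^\pm_{\beta,m}$ are unbounded.
\end{enumerate}
\end{theorem}

The proof uses the standard pseudodifferential calculus \cite[Chap.~2 and 3]{Kum}. Let $S^t$ be the class of symbols on $\R^2$ with $|\partial_k^j\partial_\xi^l\fp|\le C_{jl}(1+|\xi|)^{t+j/2-l}$, and define $\Op(\fp)$ by
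\begin{equation*}
\widehat{\Op(\fp)f}(\xi):=\frac1{\sqrt{2\pi}}\int\e^{-\i k\xi}\,\fp(k,\xi)f(k)\,\d k .
\end{equation*}
Operators with symbols in $S^t$ preserve the Schwartz space and map $\cH^{t'+t}$ to $\cH^{t'}$. The symbols of $\Op(\fp)\Op(\fq)$ and of $\Op(\fp)^\#$ have the asymptotic expansions
\begin{equation}\label{calculus}
\sum_j\frac{\i^j}{j!}\,\partial_k^j\fp\;\partial_\xi^j\fq\qquad\hbox{and}\qquad
\sum_j\frac{\i^j}{j!}\,\partial_k^j\partial_\xi^j\big(\fp(k,-\xi)\big).
\end{equation}
Let $\Sigma_a$ be the class defined by $|\partial_k^j\partial_\xi^l\fp|\le C_{jl}\,w(\xi)^{a(k)}(1+|\xi|)^{j/2-l}$. Then $w^a\in\Sigma_a$ and $S^{-r}\subset\Sigma_{\pm a}\subset S^r$.

\begin{lemma}\label{lem_pdo}
Let $P\in\Op(\Sigma_a)$. For all Schwartz functions $h$ one has
\begin{equation*}
\|Ph\|\le C\|h\|_a,\qquad\|h\|_a\le C\|h\|_{\cH^r},\qquad\|\Lambda^\#h\|_a\le C\|h\| .
\end{equation*}
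\end{lemma}

\begin{proof}
We use \eqref{calculus} with remainders of sufficiently low order. The symbol of $\Lambda^\#$ equals $w^{-a}$ modulo $(1+\xi^2)^{-1/4}\Sigma_{-a}$. Therefore $P\Lambda^\#$ and $\Lambda\Lambda^\#$ have symbols in $S^0$, and $B:=\one-\Lambda^\#\Lambda$ has a symbol in $S^{-1/2}$. The last two estimates are now clear. The first one follows from the identity
\begin{equation*}
P=P\Lambda^\#\sum_{j=0}^{4r-1}(\one-\Lambda\Lambda^\#)^j\Lambda+PB^{4r},
\end{equation*}
since $PB^{4r}$ has a symbol in $S^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sobolev}]
Take $\chi\in\Cc(\Omega)$ equal to $1$ on $K$ and such that $a=\Im(\eta)$ on its support. Let $\theta$ be smooth, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. With the notation of \eqref{expansion}, set
\begin{equation*}
\fp_1:=\theta(\xi)\,\chi c^\pm\sum_{j\le J}\alpha_j^-\,\xi^{-\i\eta-j},\qquad
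\fp_2:=\theta(-\xi)\,\chi c^\pm\sum_{j\le J}\alpha_j^+\,|\xi|^{\i\eta-j}.
\end{equation*}
Both symbols belong to $\Sigma_a$, because $|\xi|^{\mp\i\eta}$ has modulus $|\xi|^{\pm a}$. For a Schwartz function $h$ we have
\begin{equation*}
(\sF^\pm\chi h)(x)=\sqrt{2\pi}\,\Big(\widehat{\Op(\fp_1)h}(x)+\widehat{\Op(\fp_2)h}(-x)\Big)+\langle\tilde\rho(x,\cdot)|h\rangle,
\end{equation*}
where $\|\tilde\rho(x,\cdot)\|_{\cH^r}$ is $O(x^\sigma)$ at zero and $O(x^{-1})$ at infinity. Lemma \ref{lem_pdo} thus gives $\|\sF^\pm\chi h\|\le C\|h\|_a$, which contains the upper bound. If $f$ is supported in $K$, then by \eqref{biorth}
\begin{equation}\label{dual}
|\langle f|h\rangle|=|\langle\sF^\pm f|\sF^\mp\chi h\rangle|\le C\|\sF^\pm f\|\,\|h\|_a .
\end{equation}
By the last two estimates of the lemma, \eqref{dual} bounds both $\|f\|_{\cH^{-r}}$ and $\|\Lambda f\|$ by $C\|\sF^\pm f\|$. This proves (i).

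For (ii), let $K$ be the support of $f$ and $f_T:=\e^{\i TX}f$. Integrations by parts give, for every $j$,
\begin{equation*}
|\widehat{\Lambda f_T}(\xi)|\le C_j\,(1+|\xi-T|)^{-j}\,\big(1+|\ln w(\xi)|\big)^j\max_{k\in K}w(\xi)^{a(k)}.
\end{equation*}
Let $T\,\Im(\beta)\to-\infty$. If $|\xi-T|\le|T|/2$, the maximum is $O(|T|^{-c})$ with $c>0$. Otherwise $|\xi-T|\ge\frac15(|\xi|+|T|)$. Taking $j$ large we get $\|\Lambda f_T\|\to0$. Also $\|f_T\|_{\cH^{-r}}\to0$, so that $\|f_T\|_a\to0$ and $\|\sF^\pm f_T\|\to0$. If $T\,\Im(\beta)\to+\infty$, the same argument gives $\|\overline{f_T}\|_a\to0$. By \eqref{dual} we have $\|f\|^2\le C\|\sF^\pm f_T\|\,\|\overline{f_T}\|_a$, and hence $\|\sF^\pm f_T\|\to\infty$.
\end{proof}

\subsection{Completeness}

The next theorem covers non-real $\beta$, as well as the case $\Omega\neq\R_+$.

\begin{theorem}\label{thm_complete}
The functions $\sF^\pm_{\beta,m}f$ with $f\in\Cc(\Omega)$, together with the $\psi_N$ for $N\in\cN$, span a dense subspace of $L^2(\R_+)$.
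\end{theorem}

\begin{proof}
By \eqref{defg} the subspace does not depend on the sign. Let $u\in L^2(\R_+)$ be orthogonal to it for $\langle\cdot|\cdot\rangle$. Fix $x_0>0$ and set $F(z):=(R(z)u)(x_0)=\langle G_\kappa|u\rangle$. We show in four steps that $F$ is a Laurent polynomial.

\emph{The eigenvalues.} The $L^2$-valued function $G_\kappa/\Gamma(s-\nu)$ is holomorphic for $\Re(\kappa)>0$. The poles of $\Gamma(s-\nu)$ are simple, and at each of them this function is a multiple of some $\psi_N$. Hence $F$ is holomorphic on $\C\setminus[0,\infty[$.

\emph{The set $\Omega$.} Let $\kappa=\eps\mp\i k$ with small $\eps>0$, so that $z=(k\pm\i\eps)^2$. By \eqref{asym},
\begin{equation}\label{tempered}
\big|F\big((k\pm\i\eps)^2\big)\big|\le C\eps^{-C}
\end{equation}
locally uniformly in $k\in\R_+$. For $f\in\Cc(\Omega)$ consider $\int G_{\eps\mp\i k}(y)f(k)\,\d k$. Uniformly in $\eps$, it is $O(y^\sigma)$ at zero. It is also $O(y^{-1})$ at infinity, by \eqref{asym} and integrations by parts in $k$. Hence it converges in $L^2(\R_+)$ as $\eps\searrow0$. By \eqref{jump} the difference of the two limits lies in $\sF^+\Cc(\Omega)$, so it is annihilated by $u$. Thus the two boundary values of $F(k^2)$ coincide as distributions on $\Omega$. This implies that $F(k^2)$ extends holomorphically across $\Omega$, see \cite[Thm.~3.1.12]{Hor}.

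\emph{The set $\R_+\setminus\Omega$.} A point $k_0$ of this set is now an isolated singularity of $F(k^2)$. The function $\ln|F(k^2)|$ is subharmonic. Averaging it over the disc with center $k$ and radius $\frac12|k-k_0|$, we deduce from \eqref{tempered} that $|F(k^2)|\le C|k-k_0|^{-C}$. So $k_0$ is at worst a pole. For $\kappa=\eps\mp\i k_0$ the two limits of $\nu$ are, in some order, $N+s$ and $-N-s$ with $N\in\N$. Take the side on which $\nu\to-N-s$. There $\Gamma(s-\nu)$ stays bounded, since $2s\notin-\N$, and $\Re(\nu)\le\gamma$ for some $\gamma\in]0,\frac12[$, since $\sigma>-\frac12$. Thus \eqref{asym} gives $\|G_\kappa\|=O(\eps^{-\gamma-1/2})=o(\eps^{-1})$, which excludes a pole. We conclude that $F$ is holomorphic on $\C\setminus\{0\}$.

\emph{The points $\infty$ and $0$.} Regard $F$ as an even function of $\kappa$ and average $\ln|F|$ over unit discs. Lemma \ref{lem_green}(i) gives $F(z)=O(|z|^p)$ at infinity. Next regard $F$ as an even function of $\nu$. For large $|\nu|$, Lemma \ref{lem_green}(ii) reads
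\begin{equation*}
\ln|F|\le C|\nu|\ln\frac{2|\nu|^2}{|\Re(\beta\bar\nu)|}+\sum_\pm\ln^+\frac1{|\e^{2\pi\i(s\pm\nu)}-1|}.
\end{equation*}
The averages of $\ln^+|\Re(\beta\bar\nu)|^{-1}$ and of the last sum over unit discs are bounded. Therefore $\ln|F|\le C|\nu|\ln|\nu|$, which means that $\zeta\mapsto\zeta^{-p}F(1/\zeta)$ has order at most $\frac12$ at infinity. By Lemma \ref{lem_green}(iii) this function is bounded at infinity along two distinct rays. They divide $\{|\zeta|\ge1\}$ into two sectors of opening less than $2\pi$. The Phragm\'en--Lindel\"of principle now yields $F(z)=O(|z|^{-p})$ at zero.

Since $p$ does not depend on $x_0$, we have shown that $R(z)u=\sum_{|j|\le p}z^jv_j$ pointwise on $\R_+$. By evaluating this at $2p+1$ points of the resolvent set we see that $v_j\in\Dom(H)$. Thus
\begin{equation*}
u=\sum_j z^j(Hv_j-v_{j-1}).
\end{equation*}
Suppose that $u\neq0$, and let $j_-\le j_+$ be the extreme indices with $v_j\neq0$. The coefficient of $z^{j_++1}$ does not vanish, so $j_+=-1$. Then $j_-<0$, and the coefficient of $z^{j_-}$ gives $Hv_{j_-}=0$. This is impossible, because $0$ is not an eigenvalue.
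\end{proof}

\subsection{Boundedness and norm of the Hankel--Whittaker transformation}

\begin{theorem}\label{thm_norm}
\begin{enumerate}
\item[(i)] $\sF^\pm_{\beta,m}$ is bounded if and only if $\beta$ is real and, in addition, $\Re(m)\neq-\frac12$ or $\pm\beta\,\Im(m)>0$.
\item[(ii)] If $\beta$ is real and $\Re(m)\ge0$, then the norm is given by \eqref{norm}.
\item[(iii)] If $\beta$ is real, $-1<\Re(m)<0$ and $|\Im(m)|\le M$, then
\begin{equation*}
C_M^{-1}\,q_m\sup_\Omega|g_m|^{\mp1}\le\|\sF^\pm_{\beta,m}\|\le C_M\,q_m\sup_\Omega|g_m|^{\mp1}.
\end{equation*}
\end{enumerate}
\end{theorem}

The idea is to follow a wave packet in time. Its norm is monotone if $\Re(m)>0$, and the limits of the norm are provided by the next lemma.

\begin{lemma}\label{lem_time}
Let $\beta$ be real and $f\in\Cc(\Omega)$. Then
\begin{gather}
\lim_{t\to+\infty}\big\|(\sF_m^\pm-\sF_{1/2}^\pm)\e^{\mp\i tX^2}f\big\|=0,\label{compare}\\
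\lim_{t\to+\infty}\|\sF_m^\pm\e^{\mp\i tX^2}f\|=\|f\|,\qquad
\lim_{t\to-\infty}\|\sF_m^\pm\e^{\mp\i tX^2}f\|=\|g_m^{\mp1}f\|.\label{limits}
\end{gather}
\end{lemma}

\begin{proof}
Here $\eta$ is real. By \eqref{expansion} and \eqref{leading}, for $k$ in the support of $f$ the difference of the two kernels is the sum of a square integrable kernel and of $\one_{[1,\infty[}(x)\,\alpha(k)\e^{\mp\i kx}x^{\mp\i\eta}$, with $\alpha$ smooth. The first term defines a compact operator, and $\e^{\mp\i tX^2}f\to0$ weakly. For the second term, one integration by parts gives
\begin{equation*}
\Big|\int\e^{\mp\i(kx+tk^2)}x^{\mp\i\eta}\alpha(k)f(k)\,\d k\Big|\le C\,\frac{1+\ln x}{x+t},\qquad x\ge1,\ t>0,
\end{equation*}
and this tends to $0$ in $L^2$. We have proved \eqref{compare}. The first limit in \eqref{limits} follows because $\sF^\pm_{1/2}$ is isometric. The second one follows from the first and from \eqref{defg}.
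\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_norm}]
By Theorem \ref{thm_sobolev} we may assume that $\beta$ is real. From \eqref{limits} we get, for every $m$,
\begin{equation}\label{lower}
\|\sF_m^\pm\|\ge\max\Big\{1,\sup_\Omega|g_m|^{\mp1}\Big\}.
\end{equation}

(ii) Let first $\Re(m)>0$. For $u\in\cE_m\cap\Dom(H)$ the product $\bar uu'$ vanishes at $0$ and at $\infty$. An integration by parts therefore gives
\begin{equation}\label{dissip}
\Im(u|Hu)=\Im(m^2)\,\|X^{-1}u\|^2 .
\end{equation}
Apply this to $u(t):=\sF_m^\pm\e^{\mp\i tX^2}f$ with $f\in\Cc(\R_+)$. By Theorem \ref{thm_sobolev}(i) and \eqref{intertwine}, $u$ is differentiable in $L^2$ and $\partial_tu=\mp\i Hu$. Hence $\partial_t\|u\|^2=\pm2\,\Im(m^2)\|X^{-1}u\|^2$ has a constant sign, and $\|u(0)\|$ lies between the two limits \eqref{limits}. In particular
\begin{equation*}
\|\sF_m^\pm f\|\le\max\big\{\|f\|,\|g_m^{\mp1}f\|\big\}.
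\end{equation*}
By Fatou's lemma this extends to $\Re(m)=0$. Thus \eqref{lower} is an equality for $\Re(m)\ge0$.

To evaluate it, write
\begin{equation*}
\ln|g_m(k)|=\pi\mu+\int_{\eta-\mu}^{\eta+\mu}\omega(t)\,\d t,\qquad
\omega(t):=-\partial_t\ln|\Gamma(\sigma+\i t)|=\sum_{j=0}^\infty\frac{t}{(j+\sigma)^2+t^2}.
\end{equation*}
The function $\omega$ is odd and tends to $\frac\pi2$ at $+\infty$. Since $\sigma\ge\frac12$, we have $0\le\omega(t)\le\frac\pi2\tanh(\pi t)$ for $t\ge0$. Hence the integral is odd in $\eta$, lies between $0$ and $\pi\mu$ for $\eta\ge0$, and tends to $\pi\mu$ as $\eta\to+\infty$. The closure of the range of $\ln|g_m|$ is therefore $\mu[\pi,2\pi]$ if $\beta>0$, and $\mu[0,\pi]$ if $\beta<0$. This proves \eqref{norm}.

(iii) For $f\in\Cc(\Omega)$ set $h:=(b_m\mp\i X)^{-1}f$ and $v:=\sF^\pm_{m+1}h$. By \eqref{ladderF},
\begin{equation*}
\sF_m^\pm f=A_m^\#v,\qquad A_{m+1}v=\sF_{m+2}^\pm(b_{m+1}\pm\i X)h .
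\end{equation*}
Lemma \ref{lem_hardy} and (ii) give $\|\sF_m^\pm f\|\le C_Mq_m\|(X+|b_m|)h\|$. Now $k+|b_m|\le|b_m+\i k|+|b_m-\i k|$, and we have just seen that $|g_{m+1}|^{\pm1}\le C_M$. So the last identity of \eqref{ladderF} yields
\begin{equation*}
\|\sF_m^\pm f\|\le C_M\,q_m\big(\|f\|+\|g_m^{\mp1}f\|\big).
\end{equation*}
Since $|g_m(k)|\to\e^{\pi\mu}$ as $k\to\infty$, the upper bound follows.

For the lower bound, note that $\sF^\pm_{t\beta,m}(x,k)=\sF^\pm_{\beta,m}(tx,k/t)$ for $t>0$, so that $\|\sF^\pm_{t\beta,m}\|$ does not depend on $t$. As $t\to0$ this kernel converges locally uniformly to $\e^{\pm\i\pi m/2}\sqrt{xk}\,J_m(xk)$. The Hankel transformation, with the kernel $\sqrt{xk}\,J_m(xk)$, is a unitary operator times the Mellin multiplier $\Gamma(\frac{m+1+\i\xi}2)/\Gamma(\frac{m+1-\i\xi}2)$, $\xi\in\R$, see \cite{BDG,DR1}. Fatou's lemma and the choice $\xi=-\mu$ give $\|\sF^\pm_m\|\ge C_M^{-1}q_m$. Together with \eqref{lower} this suffices, because one of the two factors is always bounded. Indeed, $q_m\le C_M$ if $\Re(m)\ge-\frac34$. If $\Re(m)\le-\frac34$, then $|g_m|^{\mp1}\le C_M|s\mp\i\eta|/|s\pm\i\eta|\le C_M$.

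(i) It remains to decide when $g_m^{\mp1}$ is bounded in the situation of (iii). By \eqref{ladderF} this fails exactly when $b_m=\pm\i k$ for some $k>0$, that is, when $\sigma=0$ and $\pm\beta\mu<0$.
\end{proof}

\subsection{Eigenfunctions for real $\beta$}

For $\beta>0$ there are infinitely many eigenfunctions, and they are not orthogonal unless $m$ is real. We need the discrete counterpart of Theorem \ref{thm_norm}.

\begin{proposition}\label{prop_bessel}
Let $\beta$ be real. There exists $C$ such that all finite sums satisfy
\begin{equation*}
\Big\|\sum_{N\in\cN}a_N\psi_{N,m}\Big\|^2\le C\sum_{N\in\cN}|a_N|^2 .
\end{equation*}
If $\Re(m)\ge0$ and $|\Im(m)|\le M$, one can take $C=C_M$.
\end{proposition}

We begin with a single eigenfunction.

\begin{lemma}\label{lem_psi}
If $\beta>0$, $\Re(m)\ge0$ and $|\Im(m)|\le M$, then $\|\psi_{N,m}\|\le C_M$ for all $N\in\N$.
\end{lemma}

\begin{proof}
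The norm does not depend on $\beta$ and is continuous in $m$. The pairs $(N,m)$ with $N+\sigma\le2M$ form a compact set, so we may assume that $N+\sigma\ge2M$. Then $\varphi:=\arg(n)$ satisfies $|\varphi|\le M/(N+\sigma)\le\frac12$. With $v(y):=y^\sigma\e^{-y/2}L_N^{(2m)}(y)$, the definition \eqref{defpsi} gives
\begin{equation}\label{psinorm}
\|\psi_{N,m}\|^2=\frac{N!\,\e^{2\mu\varphi}}{2|n|\,|\Gamma(N+2s)|}\int_0^\infty|v(\e^{-\i\varphi}y)|^2\,\d y .
\end{equation}

We expand $v$ in the orthonormal functions $\ell_j:=h_j^{-1/2}y^\sigma\e^{-y/2}L_j^{(2\sigma)}$, where $h_j:=\Gamma(j+2\sigma+1)/j!$ increases with $j$. The generating function of Laguerre polynomials shows that
\begin{equation*}
L_N^{(2m)}=\sum_{j=0}^Nd_{N-j}L_j^{(2\sigma)},\qquad\sum_{j=0}^\infty d_jt^j=(1-t)^{1-2\i\mu}.
\end{equation*}
The last function is bounded by $C_M$ in the unit disc. Hence $\sum|d_j|^2\le C_M$ and $\|v\|^2\le C_Mh_N$.

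Next we estimate the effect of the rotation. For $D:=y\partial_y+\frac12$ the recurrence relations give
\begin{equation*}
2D\ell_j=\sqrt{(j+1)(j+2\sigma+1)}\;\ell_{j+1}-\sqrt{j(j+2\sigma)}\;\ell_{j-1}.
\end{equation*}
So $D$ maps the span of $\ell_0,\dots,\ell_j$ to the span of $\ell_0,\dots,\ell_{j+1}$ with norm at most $j+\sigma+1$. Taylor's formula $\e^{\tau/2}v(\e^\tau y)=\sum_l\frac{\tau^l}{l!}D^lv(y)$ now yields, with Pochhammer's symbol,
\begin{equation*}
\|v(\e^{-\i\varphi}\,\cdot)\|\le\sum_{l=0}^\infty\frac{(N+\sigma+1)_l}{l!}|\varphi|^l\,\|v\|=(1-|\varphi|)^{-N-\sigma-1}\|v\|\le C_M\|v\| .
\end{equation*}
Inserting both estimates into \eqref{psinorm} we get
\begin{equation*}
\|\psi_{N,m}\|^2\le C_M\,\frac{N+2\sigma}{2|n|}\,\frac{\Gamma(N+2\sigma)}{|\Gamma(N+2s)|}
\le C_M\prod_{j=0}^\infty\Big(1+\frac{4\mu^2}{(N+2\sigma+j)^2}\Big)^{\frac12}.
\end{equation*}
The product is at most $C_M$, because $2\sigma\ge1$.
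\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_bessel}]
If $\beta<0$, then $\cN\subset\{0\}$, and $\cN$ is empty for $\Re(m)\ge0$. So let $\beta>0$.

Assume first that $\Re(m)>0$. By complex conjugation we may take $\mu\ge0$. Let $T$ be the restriction of $H$ to the span of finitely many $\psi_N$. By \eqref{dissip} the imaginary part of $T$ is non-negative. The same is then true of $(\tau-T)^{-1}$ for $\tau\ge0$, and hence of
\begin{equation*}
Q:=\frac{\beta}{2\pi}\int_0^\infty(\tau-T)^{-1}\,\frac{\d\tau}{\sqrt\tau}.
\end{equation*}
Thus $\|\e^{\i tQ}u\|$ is non-increasing in $t$. On the other hand, $Q\psi_N=\frac{\beta}{2\sqrt{-\lambda_N}}\psi_N=(N+s)\psi_N$, so that $\e^{2\pi\i Q}$ is the scalar $\e^{2\pi\i s}$. For $u=\sum a_N\psi_N$ and $0\le t\le2\pi$ we obtain
\begin{equation*}
\e^{-2\pi\mu}\|u\|\le\|\e^{\i tQ}u\|\le\Big\|\sum a_N\e^{\i Nt}\psi_N\Big\| .
\end{equation*}
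Squaring and averaging over $t$ gives $\|u\|^2\le\e^{4\pi\mu}\sum|a_N|^2\|\psi_N\|^2$. Lemma \ref{lem_psi} concludes this case, and the case $\Re(m)=0$ follows by continuity.

Now let $-1<\Re(m)<0$. We may omit the term $N=0$. By \eqref{ladderpsi}, we have $\sum a_N\psi_{N,m}=A_m^\#v$, where
\begin{equation*}
v:=\sum_{N\ge1}\frac{a_N}{\gamma_{N,m}}\psi_{N-1,m+1},\qquad
A_{m+1}v=\sum_{N\ge2}\frac{a_N\gamma_{N-1,m+1}}{\gamma_{N,m}}\psi_{N-2,m+2}.
\end{equation*}
The sequences $\gamma_{N,m}^{-1}$ and $\gamma_{N-1,m+1}$ are bounded. It remains to apply Lemma \ref{lem_hardy} and the result for $m+1$ and $m+2$.
\end{proof}

\subsection{Growth of the resolvent}

The obstruction to similarity is visible in the norm of the resolvent near the continuous spectrum.

\begin{proposition}\label{prop_growth}
The following estimates hold for small $\eps>0$.
\begin{enumerate}
\item[(i)] If $k\in\Omega$ and $\gamma:=\max\big\{0,\mp\frac{\Im(\beta)}{2k}\big\}$, then
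\begin{equation*}
c\,\eps^{-1-2\gamma}\le\big\|R\big((k\pm\i\eps)^2\big)\big\|\le C\eps^{-1-2\gamma}.
\end{equation*}
\item[(ii)] If $\beta$ is real, $\Re(m)=-\frac12$ and $k=\frac{|\beta|}{2|\mu|}$, then $\|R((k\pm\i\eps)^2)\|\ge c\,\eps^{-3/2}$ for one of the signs.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=\eps\mp\i k$ and $T:=1/\eps$. Then $\nu=\nu_0+O(\eps)$ with $\nu_0:=\pm\i\eta$, so that $|T^\nu|$ is comparable to $|T^{\nu_0}|$. On $]0,T[\times]T,2T[$ the kernel \eqref{resolvent} has rank one. With \eqref{asym} this gives
\begin{equation}\label{rankone}
\|R(z)\|\ge\|\one_{]0,T[}\phi_m\|\,\|\one_{]T,2T[}\Psi_m\|\ge c\,\|\one_{]0,T[}\phi_m\|\,|\Gamma(s-\nu)|\,T^{\Re(\nu_0)+\frac12}.
\end{equation}
In (ii) we choose the sign for which $\nu_0=s$. Then $\Re(\nu_0)=0$ and $|\Gamma(s-\nu)|\ge cT$, and the claim follows.

In (i) the lower bound for $\gamma=0$ holds because $k^2$ lies in the spectrum. If $\gamma>0$, then $\Re(\nu_0)=\gamma$, and on $]T/2,T[$ the second term of $\cI_{\nu,m}$ in \eqref{asym} dominates. Its coefficient does not vanish, since $k\in\Omega$. Thus $\|\one_{]0,T[}\phi_m\|\ge cT^{\gamma+1/2}$, and \eqref{rankone} gives the lower bound.

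For the upper bound set $\gamma':=\max\{0,\Re(\nu)\}=\gamma+O(\eps)$. By \eqref{asym}, for $x,y\ge1$ the kernel is bounded by
\begin{equation*}
C\e^{-\eps|x-y|}(1+|x-y|)^{\gamma'}+C\e^{-\eps(x+y)}(xy)^{\gamma'}.
\end{equation*}
These two kernels have norms $O(\eps^{-1-\gamma})$ and $O(\eps^{-1-2\gamma})$. The part with $\min\{x,y\}<1$ has Hilbert--Schmidt norm $O(\eps^{-1/2-\gamma})$, by \eqref{asym} and the bounds $|\phi_m|\le Cx^\sigma$ and $|\Psi_m|\le Cx^{\frac12-|\Re(m)|}(1+|\ln x|)$ on $]0,1]$.
\end{proof}

\subsection{Similarity to a normal operator}

We can now determine the exact range of validity of \eqref{three} as identities with bounded $\sF^\pm$. Let $P_N:=\psi_N\langle\psi_N|\,\cdot\,\rangle$.

\begin{theorem}\label{thm_similar}
Let $\beta\neq0$, $\Re(m)>-1$ and $m\neq-\frac12$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\beta$ is real and $\Re(m)\neq-\frac12$,
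\item[(b)] both $\sF^+_{\beta,m}$ and $\sF^-_{\beta,m}$ are bounded,
\item[(c)] $H_{\beta,m}$ is similar to a normal operator,
\item[(d)] $\|(H_{\beta,m}-z)^{-1}\|\le C/\mathrm{dist}\big(z,\mathrm{spec}(H_{\beta,m})\big)$ on the resolvent set.
\end{enumerate}
If they hold, then
\begin{align}
\sF^{\mp\#}_{\beta,m}\sF^\pm_{\beta,m}&=\one,\label{r1}\\
\sF^\pm_{\beta,m}\sF^{\mp\#}_{\beta,m}&=\one-\sum_{N\in\cN}P_N=:\one_{\R_+}(H_{\beta,m}),\label{r2}\\
\sF^\pm_{\beta,m}X^2&=H_{\beta,m}\sF^\pm_{\beta,m}.\label{r3}
\end{align}
The series converges strongly and unconditionally, and the $\psi_N$ form a Riesz basis of their closed span.
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) is contained in Theorem \ref{thm_norm}. Clearly (c) implies (d). Since the eigenvalues accumulate only at $0$, the distance from $(k\pm\i\eps)^2$ to the spectrum is $2k\eps$ for small $\eps$. So (d) implies (a) by Proposition \ref{prop_growth}.

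Assume (a), so that $\Omega=\R_+$. By Theorem \ref{thm_norm} and Proposition \ref{prop_bessel} the operators
\begin{equation*}
U^\pm:L^2(\R_+)\oplus\ell^2(\cN)\to L^2(\R_+),\qquad U^\pm\big(f,(a_N)\big):=\sF^\pm f+\sum_{N\in\cN}a_N\psi_N,
\end{equation*}
are bounded. By \eqref{biorth} we have $U^{\mp\#}U^\pm=\one$, so the range of $U^\pm$ is closed. It is dense by Theorem \ref{thm_complete}. Hence $U^\pm$ is invertible and its inverse is $U^{\mp\#}$. This gives \eqref{r1}, \eqref{r2} and the last assertion.

Let $Z$ be the normal operator $X^2\oplus\mathrm{diag}(\lambda_N)$. By \eqref{intertwine}, $HU^\pm=U^\pm Z$ on a core of $Z$. Since $H$ is closed, it extends $U^\pm Z(U^\pm)^{-1}$. The resolvent sets of these two operators intersect, so the operators are equal. This proves (c) and \eqref{r3}.
\end{proof}

\begin{corollary}\label{cor_d}
The operator $\mathbf H_{\beta,\alpha}$ of Section \ref{sec_d} is similar to a normal operator if and only if $\beta$ is real.
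\end{corollary}

\begin{proof}
We have $\Re(m_\ell)\ge0$ and $|\Im(m_\ell)|\le|\alpha|^{1/2}$. For real $\beta$ the norms of $U^\pm$, and thus of their inverses, are therefore bounded uniformly in $\ell$. Conversely, by Fuglede's theorem the range of an idempotent commuting with a normal operator reduces this operator. So if the direct sum is similar to a normal operator, then each summand is, and $\beta$ is real.
\end{proof}

\subsection{Scattering theory for real $\beta$}

Let $\beta$ be real and $\Re(m)\neq-\frac12$. By Theorem \ref{thm_similar}, $H_{\beta,m}$ has a bounded Borel functional calculus and generates a strongly continuous group. Let $H_\D$ be the Dirichlet Laplacian, $\sF_\D$ the sine transformation and $\sF_\D^\pm:=\e^{\pm\i\pi/4}\sF_\D$. We use the modifier $\sF^\pm_{\beta,1/2}\sF_\D^{\mp\#}$ of \cite[Sec.~3.11]{DR2}, where the next statement is given for real $m$. The projection is inserted because the group may grow exponentially on the eigenfunctions.

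\begin{theorem}\label{thm_wave}
The modified M{\o}ller operators
\begin{equation*}
W^\pm:=\slim_{t\to\infty}\,\one_{\R_+}(H_{\beta,m})\,\e^{\pm\i tH_{\beta,m}}\sF^\pm_{\beta,1/2}\sF_\D^{\mp\#}\e^{\mp\i tH_\D}
\end{equation*}
exist and are equal to $\sF^\pm_{\beta,m}\sF_\D^{\mp\#}$. They are isomorphisms onto the range of $\one_{\R_+}(H_{\beta,m})$, and the scattering operator is $W^{-\#}W^-=\i\,\sF_\D\,g_m(X)\,\sF_\D$.
\end{theorem}

\begin{proof}
The operator under the limit equals $\sF_m^\pm\e^{\pm\i tX^2}\sF_m^{\mp\#}\sF^\pm_{1/2}\e^{\mp\i tX^2}\sF_\D^{\mp\#}$. All its factors are uniformly bounded, so \eqref{compare} allows us to replace $\sF^\pm_{1/2}$ with $\sF_m^\pm$ in the limit. The assertions then follow from \eqref{r1}, \eqref{r2} and \eqref{defg}.
\end{proof}

\begin{remark}
For $\Re(m)\ge0$, formula \eqref{norm} gives
\begin{equation*}
\|h(H_{\beta,m})\one_{\R_+}(H_{\beta,m})\|\le\e^{\vartheta|\Im(m)|}\sup_{\R_+}|h|
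\end{equation*}
for all bounded Borel functions $h$. By \eqref{limits}, the constant cannot be lowered even for the functions $h(\lambda)=\e^{\i t\lambda}$, $t\in\R$.
\end{remark}

Three questions are not settled here. We have no closed formula for $\|\sF^\pm_{\beta,m}\|$ in the strip $-1<\Re(m)<0$. For non-real $\beta$ we have not estimated the constants of Theorem \ref{thm_sobolev} as $K$ approaches zero. Finally, we have not considered the mixed boundary conditions of \cite{DFNR}.

\end{document}
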